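\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathscr F}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}
\newcommand{\fG}{\mathfrak G}
\newcommand{\drar}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
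\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Moduli of $\bQ$-Gorenstein pairs of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli stacks of $\bQ$-stable pairs of Filipazzi and Inchiostro are indexed by the polynomial $p(t)=(K_X+tD)^n$. We show that the volume $p(1)$ alone gives a projective moduli space for all pairs that deform to dlt pairs, although it does not for arbitrary pairs. Our main result needs neither a condition on the singularities nor a fixed volume. If the volume is bounded above and the coefficients satisfy the DCC, then the irreducible components of all these stacks have only finitely many seminormalizations. The same holds for moduli stacks of stable pairs. The statement becomes false for connected components, and also without seminormalization.
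\end{abstract}

\maketitle

\section{Introduction}

A moduli space of stable curves is singled out by the genus, and only finitely many such spaces lie below a given genus. In higher dimension, the genus is replaced by the volume $(K_X+D)^{\dim X}$. The first property survives: stable pairs with fixed dimension, coefficients and volume have a projective moduli space \cite{HMX18,KP17,Kol23}. The second is far less clear, because volumes accumulate, and stable pairs of volume at most $v$ do not form a bounded family.

For $\bQ$-Gorenstein pairs, both properties are in question. Following Filipazzi and Inchiostro \cite{FI24}, a projective semi-log canonical pair is \emph{$\bQ$-stable}, and is written $(X;D)$, if $D$ is $\bQ$-Cartier, $K_X+D$ is semi-ample, and $K_X+(1-\epsilon)D$ is ample for $0<\epsilon\ll1$. Their main theorem \cite[Theorem 1.2]{FI24} fixes the dimension $n$, a finite set $I$ of coefficients, and the entire polynomial
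\[
p(t)=(K_X+tD)^n.
\]
It produces a proper Deligne--Mumford stack $\sF_{n,p,I}$ with projective coarse space. The set $I$ must be \emph{closed under sum}, meaning that it contains every sum of its elements that is at most $1$.

In this paper we remove the polynomial from the hypotheses. We also allow $I$ to be infinite, provided it satisfies the descending chain condition (DCC); see \S\ref{ss:moduli}. The first result concerns the part of the moduli space that compactifies the mildly singular pairs. Two pairs are called deformation equivalent if they lie in the same connected component of some $\sF_{n,p,I}$.

\begin{theorem}\label{thm:fixed}
Fix $n$, numbers $v,\delta>0$, and a DCC set $I\subseteq(0,1]\cap\bQ$ closed under sum. Consider the $\bQ$-stable pairs of dimension $n$, volume $v$ and coefficients in $I$ that are deformation equivalent to a pair $(X;D)$ with $X$ $\delta$-lc. They form a proper Deligne--Mumford stack with projective coarse space.

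If $\delta$ is small enough in terms of $n,v,I$, this stack contains all those that are deformation equivalent to a dlt pair.
\end{theorem}

Without a condition on the singularities, the pairs of volume $v$ are unbounded. Our main result is that their moduli stacks are nevertheless built from finitely many pieces, even if the volume is only bounded above. Let $\sK_{n,w,I}$ denote the moduli stack of stable pairs of dimension $n$, volume $w$ and coefficients in $I$.

\begin{theorem}\label{thm:main}
Fix $n$, $k$, a number $v>0$, and a DCC set $I\subseteq(0,1]\cap\bQ$ closed under sum. There is a finite list of proper Deligne--Mumford stacks with projective coarse spaces that has the following property. For every polynomial $p$ with $p(1)\le v$, the seminormalization of every union of at most $k$ irreducible components of $\sF_{n,p,I}$ is isomorphic to a member of the list.

The same holds for the stacks $\sK_{n,w,I}$ with $w\le v$.
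\end{theorem}

The general pair of a component is allowed to be non-normal. In particular, the irreducible components of the coarse spaces have finitely many normalizations and finitely many homeomorphism types. Three natural strengthenings of these theorems are false.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item For each $n\ge2$ there are infinitely many polynomials $p$, all with the same value $p(1)$, such that $\sF_{n,p,\{1\}}$ contains a pair with $X$ klt.
\item For some $v$, the connected components of the stacks $\sF_{3,p,\{1/2,1\}}$ with $p(1)\le v$ have unboundedly many irreducible components.
\item For some DCC set $I$ closed under sum, the reduced irreducible components of the stacks $\sF_{1,p,I}$ with $p(1)\le3$ have infinitely many isomorphism classes.
\end{enumerate}
\end{theorem}

The set $I$ in (3) is infinite. We do not know whether seminormalization is needed when $I$ is finite.

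\subsection{Structure of the paper}
The results we quote are listed in \S\ref{sec:prelim}. In \S\ref{sec:toroidal} we describe a stable pair by a log smooth model together with a discrete datum, called a weight. The weights are unbounded. However, if a connected equisingular family of birational maps between log smooth models induces an isomorphism of stable pairs at one point, then it does so at every point, whatever the weights are. This is the source of finiteness.

In \S\ref{sec:bounded} we prove Theorem \ref{thm:fixed}, and we show that finitely many varieties dominate all the components in Theorem \ref{thm:main}. In \S\ref{sec:extension} we compactify these varieties independently of the weight. In \S\ref{sec:finite} we show that the components are quotients of the compactifications by finitely many groupoids, which proves Theorem \ref{thm:main}. Theorem \ref{thm:sharp} is proved in \S\ref{sec:examples}.

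\subsection{Connections with other works}
We use the theorem of \cite{FI24} for each individual polynomial. Koll\'ar \cite[\S8.3]{Kol23} treats several independently perturbed coefficients, and Birkar \cite{Bir22} treats polarized minimal models of any Kodaira dimension. These constructions also concern one numerical type at a time.

The closest finiteness results are the wall-crossing theorems of Hassett \cite{Has03}, of Ascher, Bejleri, Inchiostro and Patakfalvi \cite{ABIP23}, and of Meng and Zhuang \cite{MZ23}. They fix a family with finitely many marked divisors and vary the coefficients in a polytope. Theorem \ref{thm:main} fixes neither a family nor the divisors, and the varieties that it parametrizes are unbounded. The first step of Proposition \ref{prop:extension} follows \cite[\S5]{FI24} and \cite{MZ23}.

The idea of studying pairs of bounded volume by toroidal blow-ups of a bounded family, together with invariance of log plurigenera, is due to Hacon, McKernan and Xu \cite{HMX13,HMX18}. They apply it to volumes, while we apply it to isomorphisms. Log abundance has recently been announced in \cite{OAI26}. It makes the semi-ampleness in the definition of a $\bQ$-stable pair automatic, but we do not use it.

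\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and conventions}
The ground field is $\bC$, divisors have rational coefficients, and our terminology follows \cite{KM98,Kol13,Kol23}. Points of a base are closed unless called generic. We write $a(E,X,D)$ for the log discrepancy. Canonical model means log canonical model of a pair of log general type. Pairs in moduli stacks are connected. Auxiliary pairs may be disconnected, and are then treated one component at a time.

The normalization of an slc pair $(X,D)$ is written $(\bar X,\bar C+\bar D)$, where $\bar C$ is the conductor. The normalization $\bar C^\nu$ carries the different and the gluing involution. An lc pair $(Y,B)$ with $K_Y+B$ ample is called an lc stable pair.

\begin{Remark}\label{rem:sn}
Consider a morphism of reduced proper Deligne--Mumford stacks that is an equivalence on groupoids of $\bC$-points. It is representable and finite, and it is bijective over every \'etale chart. As the characteristic is zero, it induces an isomorphism of seminormalizations.
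\end{Remark}

\subsection{Stable families}
We use the following facts.
\begin{itemize}
\item[(S1)] Let $T$ be a smooth variety. A projective morphism $f\colon(\cX,\cD)\to T$ is locally stable if and only if $(\cX,\cD+f^*H)$ is slc for every snc divisor $H$ \cite[Theorem 4.54, Corollary 4.55]{Kol23}. In that case all lc centers dominate $T$, and $(\bar\cX,\bar\cC+\bar\cD)$ and $(\bar\cC^\nu,\Diff)$ are locally stable over $T$. If moreover $\cX$ is normal and the generic fiber has a canonical model, then the relative canonical model exists, by \cite[Lemma 2.9.1]{HMX18} and \cite[Theorem 1.1]{HX13}; see also \cite[Theorem 1.5]{MZ23}. It is a stable family \cite[Corollary 4.57]{Kol23}.

\item[(S2)] Stable pairs with fixed dimension and volume, and with $rD$ integral for a fixed $r$, are parametrized over reduced bases by a proper Deligne--Mumford stack with projective coarse space \cite[Theorem 4.1, \S8.2]{Kol23}. Hence the Isom scheme of two stable families is finite and unramified. So an isomorphism over a dense open subset of a normal base extends, and two isomorphisms over a connected base agree if they agree on one fiber. After a generically finite base change, a stable family over a variety extends over a smooth projective compactification of the base \cite[Theorem 4.59]{Kol23}.

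\item[(S3)] Over a base of finite type, normalization identifies proper slc pairs with relatively ample log canonical divisor with the following data. One takes a proper lc pair $(\bar X,\bar C+\bar D)$ with relatively ample log canonical divisor, and a generically fixed point free involution of $(\bar C^\nu,\Diff)$ \cite[Theorem 5.13]{Kol13}. The glued scheme depends only on $\bar X$, $\bar C$ and the involution \cite[Proposition 5.3]{Kol13}.
\end{itemize}

\subsection{Boundedness and deformation invariance}
Fix $n$ and a DCC set $J\subseteq(0,1]\cap\bQ$.
\begin{itemize}
\item[(B1)] There are $m$ and $v_0>0$ such that every $n$-dimensional projective lc pair of log general type with coefficients in $J$ has volume at least $v_0$, and $|\lfloor m(K_X+D)\rfloor|$ defines a birational map \cite[Theorem 1.3]{HMX14}. Those of volume at most $v$ are log birationally bounded \cite[Theorem 3.1]{HMX13}. That is, there are birational maps $Z\drar X$ from a bounded family of reduced log smooth pairs $(Z,\Sigma)$, where $\Sigma$ contains the exceptional divisors and the transform of the support of $D$.

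\item[(B2)] Stable pairs of dimension $n$, volume $v$ and coefficients in $J$ are bounded. In particular, $r(K_X+D)$ is Cartier for some $r=r(n,v,J)$ \cite[Theorem 1.1]{HMX18}.

\item[(B3)] Let $(Z,B)$ be projective and log smooth over a smooth variety $T$, with coefficients in $[0,1]\cap\bQ$. If one fiber has a canonical model, then there is a relative canonical model, and it restricts to the canonical model of each fiber. If $mB$ is integral, all sections of $m(K_{Z_t}+B_t)$ extend locally over $T$ \cite[Theorem 1.2, Corollary 1.4, Lemma 2.9.1]{HMX18}.
\end{itemize}

\subsection{The moduli stacks}\label{ss:moduli}
Let $I$ be a DCC set closed under sum. Apply (B2) to the canonical model of a $\bQ$-stable pair of volume $v$. This shows that $r(K_X+D)$ is Cartier and $rD$ is integral for some $r=r(n,v,I)$. For $p(1)=v$, we define $\sF_{n,p,I}$ to be the stack of \cite{FI24} for the finite set $I\cap\frac1r\bZ$. Our statements hold for any choice of $r$. Similarly, $\sK_{n,w,I}$ is the reduced closed substack of a stack in (S2) on which the coefficients lie in $I$.

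By \cite[Lemma 2.15]{FI24}, there is $\epsilon_0=\epsilon_0(n,v,I)>0$ such that all these $(X,cD)$ are stable for $1-\epsilon_0<c<1$. Choose such a $c$ of the form $1-1/l$. By \cite[Proposition 2.37]{FI24}, the rule $(X;D)\mapsto(X,cD)$ defines a morphism
\[
j\colon(\sF_{n,p,I})_{\rm red}\longrightarrow\sK
\]
to a stack $\sK$ as in (S2). It is proper, and fully faithful on $\bC$-points. By Remark \ref{rem:sn}, a reduced closed substack and its image under $j$ have the same seminormalization. For $\sK_{n,w,I}$, we set $c=1$ and let $j$ be the inclusion. In all cases the coefficients of $cD$ lie in the DCC set
\[
I'=\{1\}\cup I\cup\{(1-1/l)a : a\in I,\ l\ge2\}.
\]

\subsection{Dominations}
For an lc pair $(X,D)$, we regard
\[
R_m(X,D)=H^0(X,\lfloor m(K_X+D)\rfloor)
\]
as a space of rational $m$-canonical forms. For a nonzero such form, put $a(E,\omega)=1+\frac1m\ord_E\omega$. Then $\omega\in R_m(X,D)$ if and only if $a(E,\omega)\ge a(E,X,D)$ for all prime divisors $E$ on $X$, and then this holds for all $E$ over $X$. A birational map of lc stable pairs is an isomorphism exactly when it identifies the spaces $R_m$ for sufficiently divisible $m$.

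\begin{Def}
Let $(X,D)$ and $(Y,B)$ be lc pairs, projective over a common base, with $K_X+D$ relatively semi-ample. A birational map $Y\drar X$ over the base is a \emph{domination} of $(X,D)$ by $(Y,B)$ if
\begin{equation}\label{eq:dom}
a(E,X,D)\ge a(E,Y,B)
\end{equation}
for every prime divisor $E$ on $Y$.
\end{Def}

\begin{Remark}\label{rem:dom}
Over an affine base, a domination gives $R_m(X,D)\subseteq R_m(Y,B)$. Conversely, suppose that $m(K_X+D)$ is Cartier and is generated by forms lying in $R_m(Y,B)$. The minimum of $a(E,\omega)$ over these forms is $a(E,X,D)$, so \eqref{eq:dom} holds for every $E$ over $Y$. In particular, a domination satisfies \eqref{eq:dom} for all divisors over $Y$.
\end{Remark}

The next lemma, like Lemma \ref{lem:weight} below, also applies to generic fibers.

\begin{Lemma}\label{lem:adj}
Let an lc stable pair $(X,D)$ be dominated by $(Y,B)$. Every component $S$ of $\lfloor D\rfloor$ is the transform of a component $S_Y$ of $\lfloor B\rfloor$, and $(S^\nu,\Diff)$ is dominated by $(S_Y^\nu,\Diff)$.
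\end{Lemma}

\begin{proof}
On a common log resolution $W$, the crepant pull-backs satisfy $D_W\le B_W$. The transform $S_W$ therefore has coefficient $1$ in both, and
\[
K_{S_W}+(D_W-S_W)|_{S_W}\le K_{S_W}+(B_W-S_W)|_{S_W}.
\]
The left side is big. The right side is pulled back from the image of $S_W$ in $Y$, so this image is a divisor. The displayed inequality is then the required domination.
\end{proof}

\section{Toroidal families}\label{sec:toroidal}

This section shows that the stable pairs dominated by a log smooth pair follow its deformations, and that their isomorphisms do so too.

\begin{Def}
A \emph{split family} is a projective morphism $(Z,\Sigma)\to T$ to a smooth variety such that $\Sigma$ is reduced and snc, and all strata, including the components of $Z$, are smooth over $T$ with irreducible fibers. A \emph{weight} is a function $b$ from the lc places of $(Z,\Sigma)$ to $[0,1]\cap\bQ$ that equals $1$ with finitely many exceptions.
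\end{Def}

After stratification and finite \'etale base change, a bounded family of reduced log smooth pairs becomes a finite set of split families. The lc places of a split family are the monomial divisorial valuations along its strata. They correspond to the lc places of any fiber, and there are countably many weights.

Given $b$, choose a sequence of blow-ups of strata $Z'\to Z$ on which every $E$ with $b(E)<1$ appears. Put $B'=\sum b(E)E$, summed over the components of the preimage of $\Sigma$. The space
\[
R_m(t,b):=R_m(Z'_t,B'_t)
\]
consists of the forms in $R_m(Z_t,\Sigma_t)$ with $a(E,\omega)\ge1-b(E)$ for all lc places $E$. It is independent of $Z'$.

\begin{Lemma}\label{lem:weight}
Let $(X,D)$ be dominated by $(Z_t,\Sigma_t)$. Let $b(E)$ be the coefficient of $E$ in $D$ if $E$ is a divisor on $X$, and let $b(E)=1$ otherwise. Then $b$ is a weight, and $R_m(X,D)=R_m(t,b)$.
\end{Lemma}

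We call $b$ \emph{the weight of} $(X,D)$.

\begin{proof}
Some dense open subset of $X$ is isomorphic to an open subset of $Z_t\setminus\Sigma_t$. So only finitely many lc places are divisors on $X$. The inclusion $\subseteq$ follows from Remark \ref{rem:dom}.

Conversely, let $\omega\in R_m(t,b)$, and let $E$ be a prime divisor on $X$. If $E$ is an lc place, then $a(E,\omega)\ge a(E,X,D)$ by definition. Otherwise $a(E,Z_t,\Sigma_t)$ is a positive integer, so $a(E,\omega)\ge1\ge a(E,X,D)$.
\end{proof}

\begin{Prop}\label{prop:toroidal}
Assume that one fiber of $(Z',B')$ has a canonical model. Let $\psi\colon Z'\drar\cX$ be the relative canonical model, and put $\cD=\psi_*B'$.
\begin{enumerate}
\item The family $(\cX,\cD)\to T$ is stable, and its fibers are the canonical models of the pairs $(Z'_t,B'_t)$. For divisible $m$, the $R_m(t,b)$ form a vector bundle.
\item The map $\psi^{-1}$ is an open immersion near every point of codimension at most one in a fiber.
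\item A component of $B'$ that is contracted on one fiber is contracted on all fibers.
\end{enumerate}
\end{Prop}

We call $(\cX,\cD)$, together with the map $Z\drar\cX$, the \emph{toroidal family} of weight $b$. It commutes with base change to smooth varieties. The assumption holds for the weight of any dominated pair with $K_X+D$ big, since its log canonical ring is finitely generated.

\begin{proof}
By (B3) and (S1), the model exists and is stable, and its fibers are the underlying varieties of the canonical models. The vector bundle is given by (B3).

A point of codimension at most one in $\cX_t$ comes from a point $\eta\in Z'_t$ near which $\psi_t$ is an open immersion and $m(K_{Z'_t}+B'_t)$ is generated. Since sections extend, $\psi$ is a morphism near $\eta$. It is \'etale there by the fiberwise criterion, and it is birational. This proves (2). It also gives $\cD_t=(\psi_t)_*B'_t$, which completes (1).

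Let $E$ be a component of $B'$. If some $E_t$ is not contracted, then neither is $E$, by (2). In that case $\psi_*E$ contains a prime divisor of every fiber $\cX_s$. By (2), this divisor is the transform of the irreducible divisor $E_s$. This proves (3).
\end{proof}

Let $(Z_1,\Sigma_1)$ and $(Z_2,\Sigma_2)$ be split families over $T$. We call a birational map $g\colon Z_1\drar Z_2$ \emph{resolved} if $g=h_2h_1^{-1}$, where $(G,\Gamma)\to T$ is a split family and the $h_i\colon G\to Z_i$ are fiberwise birational $T$-morphisms with $h_i^{-1}(\Sigma_i)\subseteq\Gamma$.

\begin{Prop}\label{prop:rigid}
\leavevmode
\begin{enumerate}
\item A stable family over $T$ with normal total space is toroidal if its generic fiber is dominated by that of $(Z,\Sigma)$.
\item Let $g\colon Z_1\drar Z_2$ be resolved, and let $(\cX_i,\cD_i)$ be toroidal for $(Z_i,\Sigma_i)$. If $g$ induces an isomorphism of stable pairs on one fiber, then it induces an isomorphism of the families.
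\end{enumerate}
\end{Prop}

\begin{proof}
For (1), take the weight $b$ of the generic fiber. Over a dense open subset of $T$, the given family is the toroidal family of weight $b$. The two families are then isomorphic over $T$, by (S2).

For (2), both families are toroidal for $(G,\Gamma)$ by (1), say with weights $b_1$ and $b_2$. Put $b=\min(b_1,b_2)$, so that
\[
R_m(t,b)=R_m(t,b_1)\cap R_m(t,b_2).
\]
On the given fiber the three spaces agree, so Proposition \ref{prop:toroidal} also applies to $b$. For divisible $m$, their dimensions are independent of $t$. Hence the three vector bundles agree, and so do the relative canonical models.
\end{proof}

\begin{Lemma}\label{lem:conductor}
Let $(\bar\cX,\bar\cC+\bar\cD)\to T$ be toroidal, with $\bar\cC$ reduced. Let $S$ be the disjoint union of the corresponding components of $\Sigma$, with its induced boundary $\Sigma_S$. Then $(\bar\cC^\nu,\Diff)$ is toroidal for $(S,\Sigma_S)$, and its fibers are the pairs $((\bar\cC_t)^\nu,\Diff)$.

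Suppose moreover that the family is the normalization of a stable family $\cX$, with conductor $\bar\cC$ and involution $\tau$. Then $\cX_t$ has normalization $\bar\cX_t$, conductor $\bar\cC_t$ and involution $\tau_t$.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:adj} to the generic fiber. It shows that $S$ exists and, by (S1) and Proposition \ref{prop:rigid}(1), that $(\bar\cC^\nu,\Diff)$ is toroidal. Its fibers are therefore normal. They are finite over $\bar\cC_t$, and birational to it by Proposition \ref{prop:toroidal}(2). The differents agree because residues commute with restriction to a fiber.

By (S2), $\tau_t$ is not the identity on any component. The finite morphism $\bar\cX_t\to\cX_t$ is an isomorphism away from $\bar\cC_t$, and it identifies points exchanged by $\tau_t$. Since $\cX_t$ has only nodes in codimension one, the last assertion follows.
\end{proof}

Fix a DCC set $J$. We call a birational map $Z_{1,t}\drar Z_{2,t}$ \emph{$J$-admissible} if it equals $f_2^{-1}f_1$, where $f_1$ and $f_2$ are dominations of the same lc stable pair, and this pair has coefficients in $J$. The next lemma is a variant of the classical degree bound in de Franchis--Severi arguments.

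\begin{Lemma}\label{lem:maps}
There are finitely many morphisms $P\to T$ from smooth varieties, and resolved maps $g\colon Z_{1,P}\drar Z_{2,P}$, such that each $J$-admissible map over a point $t$ is $g_q$ for some $P$ and some $q\in P$ over $t$.
\end{Lemma}

\begin{proof}
We first bound the degree of the graph, one component at a time. Let $d$ be the relative dimension, and take $m$ as in (B1). A basis of $R_m$ of the stable pair gives sections $s_a$ of $m(K_{Z_{1,t}}+\Sigma_{1,t})$ and sections $s'_a$ of $m(K_{Z_{2,t}}+\Sigma_{2,t})$. These define birational maps onto the same variety. Hence the graph is an irreducible component of
\[
\{s_a(z)s'_b(z')=s_b(z)s'_a(z')\text{ for all }a,b\}\subseteq Z_{1,t}\times Z_{2,t}.
\]

The equations are sections of the restriction of a fixed line bundle $N$ on $Z_1\times_TZ_2$. Choose a relatively very ample $A$ with $A-N$ relatively globally generated. The locus is then cut out by sections of $A_t$. By B\'ezout's inequality, its components have degree at most $A_t^{2d}$.

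Thus the graphs are parametrized by a relative Chow scheme of finite type. Being the graph of a birational map is a constructible condition. We conclude by stratifying this locus, resolving the universal graph, and passing to finite \'etale covers of the strata.
\end{proof}

\section{Boundedness}\label{sec:bounded}

When the volume is fixed and $X$ is $\delta$-lc, the weights themselves are bounded.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We may assume $\delta\le1$. By \cite[Theorem 1.2]{FI24}, it is enough to show that the pairs $(X;D)$ with $X$ $\delta$-lc have finitely many polynomials.

Let $X\to Y$ be the morphism to the canonical model $(Y,B)$. By (B2), there is a log resolution $Z_t\to Y$ belonging to one of finitely many split families, where $\Sigma_t$ is the union of the exceptional divisors and the transform of the support of $B$. Then $(Z_t,\Sigma_t)$ dominates $(X,sD)$ for $1-\epsilon_0<s<1$.

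The divisor $K_X$ is ample over $Y$, because $K_X+sD\equiv_Y(1-s)K_X$. Moreover, $(Z_t,(1-\delta)\Sigma_t)$ dominates $(X,0)$ over $Y$. Indeed, \eqref{eq:dom} holds for the components of $\Sigma_t$ because $X$ is $\delta$-lc, and every other prime divisor of $Z_t$ is a divisor on $X$. By Remark \ref{rem:dom}, an lc place $E$ of $(Z_t,\Sigma_t)$ that is a divisor on $X$ satisfies
\[
1=a(E,X,0)\ge a(E,Z_t,(1-\delta)\Sigma_t)=\delta\ord_E\Sigma_t.
\]
Only finitely many lc places satisfy this inequality.

Since $rD$ is integral, for each fixed $s$ the weight of $(X,sD)$ lies in a finite set. By Proposition \ref{prop:toroidal}, the split family and the weight determine the volume $p(s)$. Using $n+1$ rational values of $s$, we obtain finitely many polynomials.

Finally, let $(X,D)$ be dlt. If $a(E,X,D)>0$, then $a(E,X,0)\ge1/r$, since $r(K_X+D)$ is Cartier. If $a(E,X,D)=0$, then the center of $E$ meets the smooth locus, so $a(E,X,0)\ge1$. Hence $X$ is $\frac1r$-lc.
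\end{proof}

In general the weights are unbounded, but their parameter spaces can be bounded. For non-normal pairs we have to record the gluing as well.

\begin{Def}
A \emph{frame} consists of a split family $(Z,\Sigma)\to T$ with $K_Z+\Sigma$ relatively ample, the disjoint union $S$ of some components of $\Sigma$, and a resolved birational self-map $\tau$ of $(S,\Sigma_S)$.

A stable or $\bQ$-stable pair is \emph{framed by} $t\in T$ if there is a domination $Z_t\drar\bar X$ of $(\bar X,\bar C+\bar D)$ that maps $S_t$ birationally onto $\bar C$ and turns $\tau_t$ into the gluing involution.
\end{Def}

\begin{Prop}\label{prop:frames}
Finitely many frames suffice to frame all stable and $\bQ$-stable pairs of dimension $n$, volume at most $v$ and coefficients in $I$.
\end{Prop}

\begin{proof}
By (B1), the normalization has at most $v/v_0$ components, and it is dominated by a fiber of one of finitely many split families. After stratifying and adding general ample divisors to $\Sigma$, we may assume that $K_Z+\Sigma$ is relatively ample.

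The same fiber dominates the stable pair $(\bar X,\bar C+c\bar D)$, which has coefficients in $I'$. Its different on $\bar C^\nu$ has coefficients in a DCC set $J$ depending only on $I'$; see \cite[\S\S3.4 and 4]{HMX14}. By Lemma \ref{lem:adj}, the conductor comes from a union $S_t$ of components of $\Sigma_t$, and the gluing involution is a $J$-admissible self-map of $S_t$. Now apply Lemma \ref{lem:maps} to each of the finitely many choices of $S$.
\end{proof}

\begin{Prop}\label{prop:transport}
Let $(X,D)$ be framed by $t_0\in T$, and let $c$ be as in \S\ref{ss:moduli}. There is a stable family $(\cX,c\cD)\to T$ with toroidal normalization and with fiber $(X,cD)$ over $t_0$. It is determined by the frame and a weight, and all its fibers have the same coefficients.

If $(X;D)$ is $\bQ$-stable with polynomial $p$ and $c<1$, then $(\cX_t;\cD_t)$ is $\bQ$-stable with polynomial $p$ for all $t$ near $t_0$.
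\end{Prop}

\begin{proof}
{\bf Step 1:} We construct the family.

Take the toroidal family of the weight of $(\bar X,\bar C+c\bar D)$. By Proposition \ref{prop:toroidal}(3), it has the form $(\bar\cX,\bar\cC+c\bar\cD)$, where $\bar\cC$ is the transform of $S$, and its coefficients are the same on all fibers.

By Lemma \ref{lem:conductor} and Proposition \ref{prop:rigid}(2), $\tau$ induces an automorphism of $(\bar\cC^\nu,\Diff)$. Over $t_0$ this is a generically fixed point free involution. By (S2), the same is true over $T$. Gluing by (S3) gives $(\cX,c\cD)$, which is a stable family by (S1). Lemma \ref{lem:conductor} identifies its fiber over $t_0$ with $(X,cD)$.

\smallskip
{\bf Step 2:} We show that $\bQ$-stability spreads.

Put $c'=(1+c)/2$. For $s\in\{c,c',1\}$, let $b_s$ be the weight of $(\bar X,\bar C+s\bar D)$. Let $\bar\cX^s$ be its toroidal family, with relative log canonical divisor $L_s$. Since $b_c+b_1=2b_{c'}$, multiplication of forms defines a map of vector bundles with fibers
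\[
R_m(t,b_c)\otimes R_m(t,b_1)\longrightarrow R_{2m}(t,b_{c'}).
\]

At $t_0$, this multiplies sections of an ample and a semi-ample divisor on $\bar X$. Embed $\bar X$ in a product of two projective spaces by multiples of these divisors. Serre vanishing then shows that the map is surjective for large divisible $m$. After shrinking $T$, it is surjective everywhere.

It follows that $\bar\cX^{c'}$ is the closure of the graph of $\bar\cX^c\drar\bar\cX^1$, and that the projections $q_c,q_1$ satisfy $2L_{c'}=q_c^*L_c+q_1^*L_1$. The morphism $q_c$ is an isomorphism over $t_0$, hence over a neighborhood of $t_0$. There we obtain
\[
K_{\bar\cX/T}+\bar\cC+\bar\cD=2L_{c'}-L_c=q_1^*L_1.
\]
So $(\bar\cX,\bar\cC+\bar\cD)$ is locally stable, with relatively semi-ample log canonical divisor.

By (S3), gluing with coefficient $c$ or $c'$ gives the same scheme $\cX$. Thus $K_\cX+c\cD$ and $K_\cX+c'\cD$ are both $\bQ$-Cartier, and so is $\cD$. The pairs $(\cX_t,\cD_t)$ are therefore slc. Semi-ampleness of the log canonical divisor descends from the normalization of an slc pair \cite[Theorem 2]{HX16}, so they are $\bQ$-stable; compare \cite[Remark 2.8]{FI24}. Their polynomial is constant by flatness.
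\end{proof}

\begin{Cor}\label{cor:dense}
Let $\sM$ be an irreducible component of one of the stacks in Theorem \ref{thm:main}. Some frame in Proposition \ref{prop:frames} carries a stable family with toroidal normalization whose moduli map $T\to\sK$ has dense image in $j(\sM)$.
\end{Cor}

\begin{proof}
Take a point of $\sM$ that lies on no other component, and apply Proposition \ref{prop:transport}. The resulting map $T\to\sK$ lands in the closed image of $j$. Since $T$ is irreducible, it lands in $j(\sM)$. Only countably many families arise in this way, and together they cover a dense open subset of $j(\sM)$. As $\bC$ is uncountable, one of them has dense image.
\end{proof}

\section{Relative canonical models over a compactified base}\label{sec:extension}

We now show that any smooth base over which a frame extends as a stable family works for all weights at once.

\begin{Def}
Let $\cX$ and $\cY$ be stable families over a reduced scheme $V$. We say that $\cX$ is \emph{subordinate} to $\cY$ if it is equipped with a fiberwise dense open subset $\cX^\circ\subseteq\cX$ and an open immersion $\iota\colon\cX^\circ\to\cY$ over $V$ with the following property. For all $u\in V$, each component of the normalization of $\cX_u$ is dominated, through $\iota^{-1}$, by the corresponding component of the normalization of $\cY_u$. Here the boundaries include the conductors.
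\end{Def}

Some components of $\cY_u$ may correspond to no component of $\cX_u$.

\begin{Prop}\label{prop:extension}
Let $(\cY,\cB)\to V$ be a stable family over a smooth variety, and assume that it is a split family over a dense open subset $U$. Every stable family over $U$ whose normalization is toroidal for this split family extends to a stable family over $V$ subordinate to $\cY$.
\end{Prop}

\begin{proof}
{\bf Step 1:} We extend the family.

By (S1), $\cY$ is normal and all lc places of $(\cY,\cB)$ dominate $V$. Let $b$ be the weight of the normalization of the given family. Take a $\bQ$-factorial dlt modification $\cW\to\cY$ on which all $E$ with $b(E)<1$ appear. It is obtained by starting the usual construction from a log resolution containing these divisors.

Put $\Theta=\sum b(E)E$, summed over the components of the crepant boundary on $\cW$. Then $(\cW,\Theta)\to V$ is locally stable, and its canonical model over $U$ is the toroidal family of weight $b$. By (S1), it has a stable canonical model over $V$. The gluing involution extends by (S2). Hence (S3) and (S1) give a stable extension $(\cX,\cD)\to V$.

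It remains to prove subordination, which can be checked after normalizing $\cX$. So we assume that $\cX$ and $\cY$ are normal and irreducible, and that $V$ is affine of dimension $d>0$.

\smallskip
{\bf Step 2:} We show that $R_m(\cX,\cD)\subseteq R_m(\cY,\cB)$.

We check \eqref{eq:dom} for a prime divisor $E$ on $\cY$. If $E$ dominates $V$, this follows from the generic fiber. Otherwise, by flatness, $E$ dominates a prime divisor $Q\subset V$. Over the generic point of $Q$, the pair $(\cX,\cD)$ stays lc after adding the pull-back of $Q$. Thus $a(E,\cX,\cD)\ge\ord_EQ\ge1$, as required.

\smallskip
{\bf Step 3:} We show that this inclusion preserves non-vanishing on fibers.

Take $m$ sufficiently divisible. Let $\eta$ be a generic point of $\cX_u$, and let $t_1,\dots,t_d$ be local coordinates at $u$. The morphism $\cX\to V$ is smooth at $\eta$. Let $E$ be the divisor obtained by blowing up $\eta$, so that $\ord_Et_i=1$. If $\omega\in R_m(\cX,\cD)$ does not vanish at $\eta$, then $a(E,\omega)=d$.

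On the other hand, $(\cY,\cB+\sum(t_i=0))$ is lc, so $a(E,\cY,\cB)\ge d$. Suppose that $\omega$, as a section of $m(K_\cY+\cB)$, vanishes on $\cY_u$. Near the center of $E$, we can write $\omega=\sum t_i\omega_i$ with local sections $\omega_i$. This gives $a(E,\omega)\ge d+1/m$, a contradiction.

\smallskip
{\bf Step 4:} We construct $\iota$.

Choose $\omega\in R_m(\cX,\cD)$ that is nonzero at $\eta$ and zero on the other components of $\cX_u$. The inclusion of graded rings gives a birational morphism
\[
h\colon\cY_\omega\longrightarrow\cX_\omega
\]
between the affine open subsets where $\omega\ne0$.

The fiber of $\cX_\omega$ over $u$ is integral, with generic point $\eta$. A function $\omega'/\omega^e$ that is nonzero on this fiber stays nonzero on the fiber of $\cY_\omega$, by Step 3 applied to $\omega\omega'$. Hence $\eta$ is in the image of $h$. The two fibers have the same dimension, so $h^{-1}(\eta)$ is finite. By Zariski's main theorem, $h$ is an isomorphism over a neighborhood of $\eta$.

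The largest open subset on which $\cX\drar\cY$ is an open immersion is therefore fiberwise dense. Finally, restrict the forms in Step 2 to a component of the normalization of $\cX_u$. They generate its $m$-th log canonical bundle, and they are log pluricanonical forms on the corresponding component for $\cY_u$. Remark \ref{rem:dom} gives the required domination.
\end{proof}

\section{Finiteness of the moduli stacks}\label{sec:finite}

Let $\cX$ be subordinate to $\cY\to V$. An isomorphism of stable pairs $\cX_u\to\cX_{u'}$ induces a birational map $g$ from a union of components of $\cY_u$ to a union of components of $\cY_{u'}$. Let $\fG(\cX)$ be the set of all triples $(u,u',g)$ obtained in this way. It is a groupoid with object set $V(\bC)$. Since its arrows are expressed in terms of $\cY$, we can compare these groupoids for different $\cX$.

\begin{Prop}\label{prop:groupoid}
Fix a stable family $\cY$ over a reduced scheme $V$ of finite type, and a DCC set $J$ containing $1$. The subordinate families whose fibers have coefficients in $J$ give only finitely many sets $\fG(\cX)$.
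\end{Prop}

\begin{proof}
Choose finitely many morphisms $T_\alpha\to V$ covering $V$, and split families $(Z_\alpha,\Sigma_\alpha)\to T_\alpha$ that are simultaneous log resolutions of the normalizations of the fibers of $\cY$. We let $\Sigma_\alpha$ contain the boundary, the conductor and the exceptional divisors.

For each $\alpha,\beta$, and each choice of unions of components $Z'_\alpha\subseteq Z_\alpha$ and $Z'_\beta\subseteq Z_\beta$, apply Lemma \ref{lem:maps} over $T_\alpha\times T_\beta$. We obtain finitely many resolved maps $(P,g)$. The members of each define a set $\fG_P$ of triples. These sets do not depend on $\cX$, so it suffices to prove that $\fG(\cX)$ is a union of some of them.

The normalization of $\cX\times_VT_\alpha$ is birational to a union of components $Z'_\alpha$. Its general fiber is dominated by that of $Z'_\alpha$, hence so is its generic fiber. By Proposition \ref{prop:rigid}(1), it is toroidal. By Lemma \ref{lem:conductor}, its fibers, conductors and involutions are those of the fibers of $\cX$. By Proposition \ref{prop:toroidal}(2), its birational identification with $Z'_\alpha$ restricts on each fiber to the one induced by $\iota$.

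An element of $\fG(\cX)$ is therefore a $J$-admissible map between fibers of such $Z'_\alpha$ and $Z'_\beta$. So it equals $g_q$ for some $P$ and some $q\in P$. By Proposition \ref{prop:rigid}(2), $g$ is an isomorphism of the two normalized families over $P$.

The components of their boundaries correspond bijectively to those on the fiber over $q$, so $g$ preserves the conductors. It commutes with the gluing involutions over $q$, hence over $P$ by (S2). By (S3), every member of $(P,g)$ is induced by an isomorphism of slc fibers. Thus $\fG_P\subseteq\fG(\cX)$.
\end{proof}

The next step is to recover a stack from its groupoid. The construction is adapted from \cite[Lemma 17]{Kol12}.

\begin{Prop}\label{prop:descent}
Let $V$ be reduced and projective, and let $\cX_1,\cX_2$ be subordinate to $\cY\to V$. Suppose that they define morphisms $q_i\colon V\to\sK_i$ to stacks as in {\rm(S2)}, with reduced images $\sM_i$. If $\fG(\cX_1)=\fG(\cX_2)$, then $\sM_1$ and $\sM_2$ have isomorphic seminormalizations.
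\end{Prop}

\begin{proof}
{\bf Step 1:} We realize the common groupoid as a scheme.

Put $\sP=\sM_1\times\sM_2$ and $q=(q_1,q_2)\colon V\to\sP$. The scheme $V\times_\sP V$ parametrizes quadruples $(u,u',g_1,g_2)$, where $g_i\colon\cX_{i,u}\to\cX_{i,u'}$ is an isomorphism of pairs. The identity arrows of the groupoids show that $\cX_{1,u}$ and $\cX_{2,u}$ correspond to the same components of $\cY_u$.

Let $R$ be the locus where $g_1$ and $g_2$ induce the same birational map. The two universal maps are defined on a common fiberwise dense open subset of the two families. The subset where they differ is open, and by flatness its image in the base is open. So $R$ is closed. Give it the reduced structure, and let $\rho\colon R\to\sP$ be the natural morphism. By hypothesis, the groupoid $R(\bC)\rightrightarrows V(\bC)$ is equivalent to $\sM_i(\bC)$ through $q_i$, for both $i$.

\smallskip
{\bf Step 2:} We form the quotient.

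The morphisms $q$ and $\rho$ are proper and representable. Set
\[
\cA=\ker\bigl(q_*\cO_V\rightrightarrows\rho_*\cO_R\bigr),\qquad \sM=\Spec_\sP\cA.
\]
The stack $\sM$ is reduced and finite over $\sP$. We claim that, for $x=(x_1,x_2)\in\sP(\bC)$, the points of the fiber $\sM_x$ are the $R$-equivalence classes in $V_x$.

A point of $V_x$ is a triple $(u,\alpha_1,\alpha_2)$ with isomorphisms $\alpha_i\colon q_i(u)\to x_i$. If one such point is fixed, then Step 1 shows that every other point is equivalent to one with the same $u$ and $\alpha_1$. So there are finitely many classes. They are closed, and hence also open.

Now pass to the henselization at $x$ of an \'etale chart of $\sP$. This flat base change commutes with the formation of $\cA$. By properness, the idempotents of $q_*\cO_V$ and $\rho_*\cO_R$ correspond to the open and closed subsets of $V_x$ and $R_x$. Thus the idempotents of $\cA$ correspond to unions of classes. The primitive idempotents of a finite algebra over a henselian local ring correspond to the points of its closed fiber. This proves the claim.

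By the claim, $\sM(\bC)$ is equivalent to $R(\bC)\rightrightarrows V(\bC)$. Both morphisms $\sM\to\sM_i$ are therefore equivalences on $\bC$-points, and Remark \ref{rem:sn} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_\alpha$ be the bases of the frames in Proposition \ref{prop:frames}. By (S2), there are smooth projective varieties $V_\alpha$, dense open subsets $U_\alpha$ dominating $T_\alpha$, and stable families $\cY_\alpha\to V_\alpha$ extending the pull-backs of the split families.

Let $\sM$ be a union of at most $k$ irreducible components as in the statement. Apply Corollary \ref{cor:dense} and Proposition \ref{prop:extension} to each component. We obtain a disjoint union $\cY\to V$ of at most $k$ of the families $\cY_\alpha\to V_\alpha$, with repetitions allowed, and a subordinate family $\cX$ whose moduli map has image $j(\sM)$. Its fibers have coefficients in $I'$.

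There are finitely many choices for $\cY\to V$. For each, Proposition \ref{prop:groupoid} leaves finitely many choices for $\fG(\cX)$. By Proposition \ref{prop:descent}, these choices determine the seminormalization of $j(\sM)$, which is that of $\sM$. It is proper with projective coarse space, because it is finite over $\sK$.
\end{proof}

\begin{Cor}\label{cor:count}
Fix $n,v,I$ and an lc stable pair $(Y,B)$. There is $N$ such that every irreducible component of every $\sF_{n,p,I}$ with $p(1)\le v$ contains at most $N$ isomorphism classes of normal pairs dominated by $(Y,B)$.
\end{Cor}

\begin{proof}
Represent the component by a family $\cX\to V_\alpha$ as above. For each pair $(X;D)$ in question, add an isolated point to $V_\alpha$, with fiber $(X,cD)$. The resulting family is subordinate to $\cY_\alpha\sqcup Y$. Its groupoid records the non-empty set of $u\in V_\alpha$ whose fiber is isomorphic to $(X,cD)$. So non-isomorphic pairs give different groupoids, and Proposition \ref{prop:groupoid} bounds their number.
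\end{proof}

\section{Examples}\label{sec:examples}

The three subsections below prove the three parts of Theorem \ref{thm:sharp}.

\subsection{Infinitely many polynomials with the same volume}
We use weighted blow-ups of a node of the boundary, as in \cite[\S1]{HMX18}. For a general quintic form $f$, let
\[
Y=\bigl(w^2xyz+w(x^4+y^4+z^4)+f(x,y,z)=0\bigr)\subset\bP^3.
\]
By Bertini's theorem, $Y$ is smooth away from the point $x=y=z=0$. The blow-up $\mu\colon S\to Y$ of this point is smooth. Its exceptional curve $\Gamma$ is a triangle, and $K_S+\Gamma=\mu^*K_Y$. So $Y$ is stable, with $K_Y^2=5$.

Let $S_k\to S$ be the blow-up with weights $(1,k)$ of a node of $\Gamma$. Write $E'$ for its exceptional curve and $\Gamma'$ for the transform of $\Gamma$. Then $(E')^2=-1/k$ and $K_{S_k}+\Gamma'\sim_{\bQ,Y}-E'$.

Let $h\colon S_k\to X$ be the canonical model of $(S_k,\Gamma')$ over $Y$, and put $E=h_*E'$. Then $-E$ is ample over $Y$. We have $X\ne Y$, since $a(E',Y,0)=0<a(E',S_k,\Gamma')$. Hence $E$ is the whole exceptional locus of $X\to Y$, and $K_X+E$ is the pull-back of $K_Y$. Thus $(X;E)$ is $\bQ$-stable. The surface $X$ is klt, since $(X,E)$ is lc and $X\setminus E$ is smooth. Finally,
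\[
p(t)=5+(1-t)^2E^2,\qquad -\tfrac1k\le h^*E\cdot E'=E^2<0.
\]
So infinitely many polynomials occur. For $n>2$, take products with curves of genus two.

\subsection{Many irreducible components through one point}
This example exploits non-uniqueness of Minkowski decompositions, in the spirit of Altmann's work on toric singularities \cite{Alt97}.

Let $Y=\bP^1\times\bP^2$, with affine coordinates $x$ and $y_1,y_2$. Let $G\subset\bP^1$ consist of ten general points, and let $Q\subset\bP^2$ be a general curve of degree ten. Put $H=G\times\bP^2+\bP^1\times Q$. Over $T=\{t\in\mathbb A^1:\pm t\notin G\}$, consider the stable family
\[
\cY=Y\times T,\qquad \cB=H+(y_1=0)+(y_2=0)+\tfrac12(x=t)+\tfrac12(x=-t).
\]
For $N\in\bZ_{>0}^2$, let $E_N^\pm$ be the monomial divisor with weights $(1,N)$ in the coordinates $(x\mp t,y_1,y_2)$. Its log discrepancy is $\frac12$.

Fix $k$, and put $N_i=(i+1,(2k+1-i)^2)$ for $0\le i\le2k$. For $A\subseteq\{1,\dots,k\}$, let $\Lambda_A$ consist of all $N_i$ with $i$ even and the $N_{2l-1}$ with $l\in A$. Define
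\[
h_A(s)=\min_{N\in\Lambda_A}\langle N,s\rangle\qquad(s\in\mathbb R_{>0}^2).
\]
Each $N_i$ is the unique minimizer in some direction, so the $2^k$ functions $h_A$ are distinct. The function $i\mapsto\langle N_i,s\rangle$ is convex, so at most one odd index gives a smaller value than all even indices. Consequently,
\begin{equation}\label{eq:swap}
\text{the unordered pair }\{h_A(s),h_{A^c}(s)\}\text{ does not depend on }A.
\end{equation}

The pair $(\cY,c\cB)$ is klt for $c<1$. By \cite[Corollary 1.4.3]{BCHM10}, there is a $\bQ$-factorial model $\cW\to\cY$ extracting exactly the $E_N^+$ with $N\in\Lambda_A$ and the $E_N^-$ with $N\in\Lambda_{A^c}$. It is of Fano type over $\cY$. If $\cB_\cW$ is the strict transform of $\cB$, then $(\cW,\cB_\cW)\to T$ is locally stable.

By \cite[Corollary 1.3.2]{BCHM10}, the canonical model $(\cX^A,c\cD^A)$ of $(\cW,c\cB_\cW)$ over $\cY$ is independent of $c<1$ close to $1$. Hence $\cD^A$ is $\bQ$-Cartier, $(\cX^A,\cD^A)\to T$ is locally stable, and its log canonical divisor is semi-ample over $\cY$.

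The divisor $H$ has bidegree $(10,10)$ and avoids the centers of the extracted divisors. Extremal rays of a four-dimensional lc pair have length at most $8$ \cite{Fuj11}. Apply this with $H$ removed from the boundary. It shows that the canonical models over $\cY$, for $c\le1$ close to $1$, are also the canonical models over $T$. Therefore the fibers of $(\cX^A;\cD^A)$ are $\bQ$-stable. Their coefficients lie in $\{\frac12,1\}$, and their volume is at most $v=(K_Y+\cB_t)^3$.

For divisible $m$, the relative $m$-canonical forms of $(\cX^A,c\cD^A)$ are the sums of forms
\[
f_s\,(dx)^m\cdot\frac{y_1^{s_1}y_2^{s_2}}{Q(y)^{cm}}\Bigl(\frac{dy_1\wedge dy_2}{y_1y_2}\Bigr)^m,\qquad s_i\ge(1-c)m,\quad s_1+s_2\le(10c-1)m.
\]
Here $f_s(dx)^m$ is a relative form on $\bP^1\times T$ whose poles are bounded by
\[
cm\,G+\min\{\tfrac{cm}2,h_A(s)\}\,(x=t)+\min\{\tfrac{cm}2,h_{A^c}(s)\}\,(x=-t).
\]
These spaces commute with restriction to fibers, because the line bundles on $\bP^1$ have non-negative degree. At $t=0$ the last two pole orders add. By \eqref{eq:swap}, the ring of forms on this fiber is independent of $A$, and hence so is the pair $(\cX_0^A;\cD_0^A)$. Thus all $2^k$ families lie in one connected component of the moduli stack.

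Now fix $t\ne0$. The pairs $(\cX_t^A,\cD_t^A)$ are normal by Proposition \ref{prop:toroidal}, and they are dominated by $(Y,\cB_t)$. For $c$ close to $1$, the displayed rings are distinct for distinct $A$.

An isomorphism between two of these pairs preserves $H$. Indeed, the other two components with coefficient one are the only such components that are rational and not isomorphic to $\bP^2$. Since $Y$ is the ample model of $H$, the isomorphism descends to an element of the finite group $\Aut(Y,\cB_t)$. So the connected component contains at least $2^k/|\Aut(Y,\cB_t)|$ isomorphism classes of pairs dominated by $(Y,\cB_t)$. By Corollary \ref{cor:count}, its number of irreducible components tends to infinity with $k$.

\subsection{Seminormalization is necessary}
Let $I$ consist of all sums, not exceeding $1$, of the numbers $\frac13-\frac1k$ with $k\ge13$. This is a DCC set closed under sum. Choose three distinct numbers $w_1,w_2,w_3$ from the sequence. None of them is a sum of two elements of $I$. So the curves of genus two with boundary $\sum w_ix_i$ are dense in an irreducible component $\sM_w$ of $\sF_{1,p,I}$, where $p(t)=2+t\sum w_i$. Give $\sM_w$ the reduced structure.

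Its normalization is Hassett's smooth stack $\overline{\mathcal M}_{2,w}$ \cite{Has03}. If $t_i$ is a local coordinate of the point $x_i$, the normalization map remembers only the curve and the subscheme $\prod(x-t_i)^{rw_i}=0$. It is therefore ramified exactly along the three diagonals $x_i=x_j$. Their union is singular exactly along the locus $L$ where all three points agree.

At a general point of $L$, the completed local ring of $\sM_w$ is generated by coordinates on $\mathcal M_2$, by $\bar t=\sum w_it_i/\sum w_i$, and by the power sums $\sum w_i(t_i-\bar t)^e$ with $e\ge2$. So the functions on $\sM_w$ that vanish on $L$ vanish to order at least two. Their quadratic parts span the line generated by
\[
w_1w_2(t_1-t_2)^2+w_2w_3(t_2-t_3)^2+w_3w_1(t_3-t_1)^2.
\]
The three linear forms here define the diagonals and have sum zero. This determines them up to order and a common scalar. Hence the ratio $(w_1:w_2:w_3)$, up to permutation, is an invariant of the stack $\sM_w$. It takes infinitely many values, which completes the proof of Theorem \ref{thm:sharp}.

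\end{document}
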